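\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\HP}{{\mathbb{HP}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Un}{{\mathrm{U}}}

\begin{document}
\title[Zero-Energy Fields and Binary Forms]
{Zero-Energy Fields and Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C65; Secondary 44A12, 53C35.}
\keywords{X-ray transform, projective space, Stiefel harmonics.}
\begin{abstract}
Eastwood and Goldschmidt determined which symmetric tensor fields on complex
projective space integrate to zero over every geodesic. We give a short proof
of their theorem by reducing it to a dimension count for binary forms. The
proof also applies to real and quaternionic projective space.
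\end{abstract}
\maketitle

\section{Introduction}
Let $\omega_{ab\cdots c}$ be a smooth symmetric covariant tensor field of
valence $p$ on a Riemannian manifold, and let $\gamma$ be a closed geodesic of
length~$L$, traversed at unit speed. Put
\[\int_\gamma\omega=\int_0^L\omega(\dot\gamma,\ldots,\dot\gamma)\,dt.\]
Regarded as a function of~$\gamma$, this is the {\em X-ray transform\/}
of~$\omega$. When it vanishes identically, $\omega$ is said to have
{\em zero energy}.

There is an obvious supply of such fields. For $\phi$ symmetric of valence
$p-1$, write $(D\phi)_{ab\cdots c}=\nabla_{(a}\phi_{b\cdots c)}$ for its
symmetrised Levi-Civita derivative. The velocity of a geodesic is parallel, so
\begin{equation}\label{transport}
\frac{d}{dt}\,\phi(\dot\gamma,\ldots,\dot\gamma)
=(D\phi)(\dot\gamma,\ldots,\dot\gamma)
\end{equation}
and $D\phi$ has zero energy. Eastwood and Goldschmidt~\cite{eg} showed that, for
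the Fubini--Study metric on~$\CP_n$, there are no other examples. The purpose of
this article is to give a simple proof of their result.

\begin{theorem}\label{main}
Let $n\geq2$ and $p\geq1$. If $\omega$ is a smooth symmetric covariant tensor
field of valence $p$ on $\CP_n$ with zero energy, then $\omega=D\phi$ for a
smooth symmetric field $\phi$ of valence $p-1$.
\end{theorem}

The case $p=1$ is due to Gasqui and Goldschmidt~\cite{gg1} and the case $p=2$ to
Tsukamoto~\cite{t}; see also \cite[Chapter~III]{gg2}. Eastwood~\cite{rims}
treated $n=2$ by twistor methods. The only earlier proof of the full statement
that we know of is that of~\cite{eg}. It starts from the corresponding theorem
on~$\RP_n$~\cite{be} and uses the Bernstein--Gelfand--Gelfand resolution to
derive a differential equation for~$\omega$. This equation is then shown to
characterise the range of~$D$, by means of a symplectic tractor connection, a
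spectral sequence, and Kostant's theorem on Lie algebra cohomology. None of these
ingredients is used below, and $n=2$ needs no separate treatment. On the other
hand, we do not recover the integrability conditions of~\cite{eg}, which are of
independent interest.

Our plan is to view $\omega$ as a function on the Stiefel manifold $\Sigma$ of
orthonormal pairs $(z,v)$ in~$\C^{n+1}$, where the geodesic flow rotates $z$
towards~$v$. By a routine approximation, we may suppose that this function is a
polynomial. Rotations belong to the group $\GL(2,\R)$ of linear substitutions in
$z$ and~$v$. This larger group does not preserve~$\Sigma$. Nevertheless, we show
in \S\ref{algebra} that polynomial functions on $\Sigma$ have unique
representatives in a space of polynomials that it does preserve. The problem then
splits into copies of a single question about binary forms, which is answered
in~\S\ref{binary}. The only results we quote are textbook ones: the
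representation theory of $\GL(2)$, completeness of spherical harmonics, the
Peter--Weyl theorem, and the Hodge-type splitting for an operator with injective
symbol.

The ideas behind \S\ref{algebra} are old, although we include proofs.
Proposition~\ref{stiefel} is a case of the theory of Stiefel harmonics, developed
for the orthogonal and symplectic groups by Gelbart~\cite{gelbart} and
Ton-That~\cite{tt}. Its connection with freeness over the invariants goes back to
Kostant~\cite{k}. We obtain this freeness from the Gr\"obner basis device of
arranging coprime leading monomials, which Conca and Welker~\cite{cw} applied to
quadrics of the present type. Polynomials in $(z,v)$, acted on by
${\mathrm{SL}}(2)$ and the unit scalars, are also used by Dearricott and
Nikolayevsky~\cite{dn} to describe the kernel of $D$ on $\CP_n$ and~$\HP_n$. What
we add is the observation that Stiefel harmonics reduce the description of the
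range of $D$ to Proposition~\ref{primitive}.

\section{Some polynomial algebra}\label{algebra}
Let $P$ be the algebra of complex-valued polynomials on the real vector space of
pairs $(z,v)\in\C^{n+1}\times\C^{n+1}$. Its variables are
$z_k,\bar z_k,v_k,\bar v_k$ for $1\leq k\leq n+1$. By {\em degree\/} we mean
total degree and by {\em $v$-degree\/} the degree in the variables
$v_k,\bar v_k$. A polynomial is {\em bihomogeneous\/} if it is homogeneous in both
senses. Write $\langle z,v\rangle=\sum_k\bar z_kv_k$ and
\[q_1=|z|^2,\qquad q_2=|v|^2,\qquad q_3=\langle z,v\rangle,\qquad
q_4=\langle v,z\rangle.\]
The Stiefel manifold is $\Sigma=\{q_1=q_2=1,\ q_3=q_4=0\}$. We shall compare the
ideals
\[I=(q_1-1,\,q_2-1,\,q_3,\,q_4)\quad\mbox{and}\quad I_0=(q_1,q_2,q_3,q_4).\]

\begin{lemma}\label{vanishing}
If $f\in P$ vanishes on~$\Sigma$, then $f\in I$.
\end{lemma}
\begin{proof}
Changing the sign of $z$ or of $v$ preserves~$\Sigma$, so we may suppose that $f$
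is even or odd in~$z$, and even or odd in~$v$. Multiplying its bihomogeneous
components by suitable powers of $q_1$ and $q_2$ makes $f$ bihomogeneous without
changing it modulo~$I$. By scaling and continuity, $f$ now vanishes on all
orthogonal pairs. Hence
\[f\big(z,\,|z|^2v-z\langle z,v\rangle\big)\]
is the zero polynomial. But it is congruent to $f(z,v)$ modulo~$I$.
\end{proof}

\begin{lemma}\label{top}
Suppose $n\geq2$. If $f\in I$ has degree~$d$, then its homogeneous part of degree
$d$ lies in~$I_0$.
\end{lemma}
\begin{proof}
Give weight $3$ to $z_1,\bar z_1,v_3,\bar v_3$, weight $2$ to
$z_2,\bar z_2,v_2,\bar v_2$, and weight $0$ to the other variables. The weight of
a monomial is the sum of the weights of its factors. Each $q_i$ then has a unique
heaviest monomial~$m_i$, namely
\[m_1=\bar z_1z_1,\qquad m_2=\bar v_3v_3,\qquad m_3=\bar z_2v_2,\qquad
m_4=\bar v_2z_2.\]
No two of these share a variable. In multi-index notation, every monomial can
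therefore be written uniquely as $m^\alpha r$, where $r$ is a monomial divisible
by none of the~$m_i$. Since
\[q^\alpha r=m^\alpha r+\mbox{lighter terms of the same degree},\]
the homogeneous polynomials $q^\alpha r$ form a basis of~$P$.

Define a linear map $\varepsilon:P\to P$ on this basis by substituting
$(1,1,0,0)$ for~$q$. Thus $\varepsilon(q^\alpha r)$ is $r$ if
$\alpha_3=\alpha_4=0$ and is zero otherwise. It annihilates the product of any
basis element with any of the four generators of~$I$, so $\varepsilon(f)=0$. Now
write $f=\sum c_{\alpha,r}\,q^\alpha r$, where only terms of degree at most $d$
occur. The part of $\varepsilon(f)$ of degree $d$ is
$\sum_{\deg r=d}c_{0,r}\,r$, so these coefficients vanish. Every term of $f$ of
degree $d$ thus has $\alpha\neq0$ and lies in~$I_0$.
\end{proof}

This is the only step that requires $n\geq2$. For $n=1$, the quadratic
$|z_1|^2-|z_2|^2+|v_1|^2-|v_2|^2$ vanishes on $\Sigma$ but does not lie in~$I_0$.

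The groups $\Un(1)$ and $\GL(2,\R)$ act on $P$ by the commuting substitutions
\begin{equation}\label{action}
(z,v)\mapsto(z\lambda,v\lambda)\quad\mbox{and}\quad
(z,v)\mapsto(az+bv,\,cz+dv).
\end{equation}
They preserve the linear span of the~$q_i$, and hence~$I_0$. The homogeneous
polynomials of any given degree form a completely reducible representation of
$\Un(1)\times\GL(2,\R)$, since the first factor is compact and the second acts
polynomially. Choosing an invariant complement to $I_0$ in each degree, we obtain
an invariant graded subspace $H$ with
\[P=H\oplus I_0.\]
(The classical choice is the space of harmonic polynomials, but any choice will
do.) Being invariant under diagonal matrices, both summands are spanned by
bihomogeneous polynomials.

\begin{proposition}\label{stiefel}
Suppose $n\geq2$. Each $f\in P$ agrees on $\Sigma$ with exactly one $h\in H$, and
the $v$-degree of $h$ is at most that of~$f$.
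\end{proposition}
\begin{proof}
For existence, we may take $f$ bihomogeneous and write $f=h_0+\sum q_if_i$, where
$h_0\in H$ and all terms have the same bidegree as~$f$. On $\Sigma$ we have
$f=h_0+f_1+f_2$. As $f_1$ and $f_2$ have smaller degree than $f$ and no larger
$v$-degree, induction on the degree applies. For uniqueness, suppose that a
non-zero element of $H$ vanishes on~$\Sigma$. By Lemmas~\ref{vanishing}
and~\ref{top}, its part of highest degree lies in $H\cap I_0=0$, which is absurd.
\end{proof}

\section{Rotations and binary forms}\label{binary}
Among the substitutions (\ref{action}) are the rotations
\[R_t(z,v)=(z\cos t+v\sin t,\,-z\sin t+v\cos t).\]
Define the corresponding derivative and average by
\[Xf=\frac{d}{dt}\Big|_{t=0}f\circ R_t\quad\mbox{and}\quad
Af=\frac1{2\pi}\int_0^{2\pi}f\circ R_t\,dt,\]
so that $AX=0$. Since $R_t$ preserves~$\Sigma$, these operators also act on smooth
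functions on~$\Sigma$, compatibly with restriction. If $Af=0$, then Fourier
series solve the equation $Xu=f$. The point of the next proposition is that there
is a solution of lower $v$-degree.

\begin{proposition}\label{primitive}
Suppose $f\in P$ is $\Un(1)$-invariant, has $v$-degree at most~$p$, and satisfies
$Af=0$ in~$P$. Then $f=Xu$ for some $\Un(1)$-invariant $u\in P$ of $v$-degree at
most $p-1$.
\end{proposition}
\begin{proof}
Decompose the $\Un(1)$-invariant polynomials into irreducible representations
of~$\GL(2,\R)$. The projections onto the summands commute with rotations and with
scaling of~$v$, so they preserve our hypotheses. We may therefore suppose that
$f$ is a non-zero element of a single summand.

Every irreducible polynomial representation of $\GL(2)$ is a symmetric power of
the standard one, twisted by a power of the determinant~\cite[\S15.5]{fh}. Thus,
for some $\ell,m\geq0$, our summand may be identified with the space of binary
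forms $F(x,y)$ of degree~$\ell$, on which (\ref{action}) acts by
\[F(x,y)\longmapsto(ad-bc)^mF(ax+by,\,cx+dy).\]
The monomial $e_i=x^{\ell-i}y^i$ corresponds to a polynomial homogeneous of
$v$-degree $m+i$, and $X$ becomes $y\,\partial_x-x\,\partial_y$. Hence
\begin{equation}\label{tridiagonal}
Xe_i=(\ell-i)\,e_{i+1}-i\,e_{i-1}.
\end{equation}
Moreover, $-{\mathrm{Id}}\in\GL(2,\R)$ acts on $P$ in the same way as
$-1\in\Un(1)$, so $\ell$ is even. It follows that $Ae_0\neq0$, because its value
at $(x,y)=(1,0)$ is the mean of $\cos^\ell t$.

Write $W_j$ for the span of $e_0,\ldots,e_j$, with $W_{-1}=0$, and take
$j=\min(p-m,\ell)$. Then $j\geq0$ and $f\in W_j\cap\ker A$. This space has
dimension~$j$, since $Ae_0\neq0$. By~(\ref{tridiagonal}), $X$ maps the
$j$-dimensional space $W_{j-1}$ injectively into it, and therefore onto it. So
$f=Xu$ with $u\in W_{j-1}$, and $u$ has $v$-degree at most $m+j-1\leq p-1$.
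\end{proof}

\section{Polynomial fields on $\CP_n$}\label{fields}
From now on, tensor fields are allowed to be complex-valued; the real statements
follow by taking real parts. Let $S\subset\C^{n+1}$ be the unit sphere and
$\pi:S\to\CP_n$ the Hopf fibration. We scale the Fubini--Study metric so that
$\pi$ is a Riemannian submersion. The horizontal space at $z$ is
$\{v:\langle z,v\rangle=0\}$, so $\Sigma$ is the set of horizontal unit vectors.
The unit speed geodesics of $\CP_n$ are the images of the horizontal great
circles,
\[\gamma(t)=\pi(z\cos t+v\sin t)\quad\mbox{for }(z,v)\in\Sigma,\]
and $R_t(z,v)$ is a horizontal lift of $\dot\gamma(t)$.

A symmetric field $\omega$ is determined by the $\Un(1)$-invariant function
\[\widehat\omega(z,v)=\omega(d\pi_zv,\ldots,d\pi_zv)\quad\mbox{on }\Sigma.\]
Our description of the geodesics shows that $\omega$ has zero energy if and only
if $A\widehat\omega=0$, whilst (\ref{transport}) becomes
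\begin{equation}\label{DisX}
\widehat{D\phi}=X\widehat\phi.
\end{equation}
Let us say that a symmetric field $\omega$ of valence $p$ is {\em polynomial\/} if
$\widehat\omega$ is the restriction of an element of $P$ of $v$-degree at
most~$p$.

\begin{proposition}\label{polynomialcase}
Theorem~\ref{main} holds for polynomial fields.
\end{proposition}
\begin{proof}
By Proposition~\ref{stiefel}, we have $\widehat\omega=h|_\Sigma$ for some $h\in H$
of $v$-degree at most~$p$. The polynomials $Ah$ and
$h(z\lambda,v\lambda)-h(z,v)$, for $\lambda\in\Un(1)$, lie in $H$ and vanish
on~$\Sigma$. By uniqueness in Proposition~\ref{stiefel}, they vanish identically.
Proposition~\ref{primitive} now provides a $\Un(1)$-invariant $u\in P$, of
$v$-degree at most $p-1$, with $Xu=\widehat\omega$ on~$\Sigma$.

It remains to make $u$ homogeneous in~$v$. The substitution $v\mapsto-v$
anticommutes with $X$ and multiplies $\widehat\omega$ by~$(-1)^p$. We may therefore
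replace $u$ by
\[\textstyle\frac12\big(u(z,v)+(-1)^{p-1}u(z,-v)\big),\]
whose components have $v$-degrees $p-1,p-3,\ldots\,$. Multiplying these by
$1,|v|^2,\ldots$ respectively does not change $u|_\Sigma$ and makes $u$ homogeneous
of degree $p-1$ in~$v$. By polarisation, $u$ is now a smooth $\Un(1)$-invariant
family of symmetric $(p-1)$-linear forms on the horizontal spaces. It descends to
a smooth symmetric field $\phi$ on $\CP_n$ with $\widehat\phi=u|_\Sigma$, and
$D\phi=\omega$ by~(\ref{DisX}).
\end{proof}

To pass to smooth fields, we use the isometric action of $\Un(n+1)$ on $\CP_n$ and
the following standard observation.

\begin{lemma}\label{finite}
A finite-dimensional $\Un(n+1)$-invariant space $E$ of smooth symmetric fields of
valence $p$ consists of polynomial fields.
\end{lemma}
\begin{proof}
For $\omega\in E$, $z\in S$, and arbitrary $v\in\C^{n+1}$, put
$\xi=d\pi_z(v-z\langle z,v\rangle)$. Then $\omega(\xi,\ldots,\xi)$ extends
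$\widehat\omega$ and is a polynomial in $v,\bar v$, homogeneous of degree~$p$,
whose coefficients are smooth functions on~$S$. This construction is equivariant.
As $\omega$ ranges over~$E$, the coefficients therefore span a finite-dimensional
invariant subspace $W\subset C^\infty(S)$. It suffices to show that $W$ consists
of restrictions of polynomials.

Since $\Un(n+1)$ is transitive on~$S$, an equivariant linear map
$W\to C^\infty(S)$ is determined by its composition with evaluation at one point.
Such maps thus form a finite-dimensional space. They include the orthogonal
projections of $W$ to the spherical harmonics of each degree, and the non-zero
projections are linearly independent. Hence all but finitely many of them vanish,
and every element of $W$ is a finite sum of spherical harmonics.
\end{proof}

\section{Proof of the main theorem}\label{proof}
We quote two general facts.
\begin{enumerate}
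\item If a linear differential operator $D$ between Hermitian vector bundles on a
closed Riemannian manifold has injective symbol, then every smooth section of the
target bundle is $D\phi+\eta$, with $\phi$ and $\eta$ smooth and $D^*\eta=0$. (One
solves the elliptic equation $D^*D\phi=D^*\omega$ for the given section~$\omega$;
see~\cite{bergerebin}.)
\item In a continuous representation of a compact Lie group on a Fr\'echet space,
the vectors lying in finite-dimensional invariant subspaces are dense. This is a
form of the Peter--Weyl theorem~\cite[\S III.5]{btd}.
\end{enumerate}
The first applies to our operator~$D$, whose symbol at a non-zero covector is
multiplication of polynomials by a non-zero linear form.

Let $Z$ be the space of smooth symmetric fields of valence $p$ with zero energy.
It is $\Un(n+1)$-invariant and closed in the $C^\infty$ topology. Given
$\omega\in Z$, write $\omega=D\phi+\eta$ with $D^*\eta=0$. Then $\eta\in Z$. By the
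second fact and Lemma~\ref{finite}, $\eta$ is a limit of polynomial fields
$\eta_k\in Z$. Proposition~\ref{polynomialcase} gives $\eta_k=D\phi_k$, whence, in
the $L^2$ inner product,
\[(\eta,\eta)=\lim_{k\to\infty}(\eta,D\phi_k)
=\lim_{k\to\infty}(D^*\eta,\phi_k)=0.\]
Thus $\omega=D\phi$ and Theorem~\ref{main} is proved.\qed

\section{Real and quaternionic projective space}
Our argument made little use of the complex numbers, and it yields the following
as well. The real case is the theorem of Bailey and Eastwood~\cite{be} on which
\cite{eg} relies. For the quaternionic case with $p\leq2$, see~\cite{gg1,gg2,t}; we
have not found the case of general $p$ in the literature.

\begin{theorem}
Theorem~\ref{main} remains true with $\CP_n$ replaced by $\RP_n$ or~$\HP_n$, each
with its standard metric.
\end{theorem}
\begin{proof}
Take $z$ and $v$ in $\R^{n+1}$ or~${\mathbb{H}}^{n+1}$, with scalars acting on the
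right. Replace $\Un(1)$ by the group of unit scalars, which still contains~$-1$,
and $\Un(n+1)$ by ${\mathrm{O}}(n+1)$ or ${\mathrm{Sp}}(n+1)$. Replace $q_3,q_4$ by
a basis for the complex span of the real components of $\langle z,v\rangle$.
Sections \ref{algebra}--\ref{proof} then apply as written, provided that in
Lemma~\ref{top} we can find variables and weights for which the quadrics have
unique heaviest monomials, no two sharing a variable.

In the real case, the same weights give $z_1^2$, $v_3^2$, and $z_2v_2$. In the
quaternionic case, write $z_k=s_{1k}+{\mathbf{j}}t_{1k}$ and
$v_k=s_{3k}+{\mathbf{j}}t_{3k}$ with complex $s_{ak},t_{ak}$, and put
\[(s_{2k},t_{2k})=(-\bar t_{1k},\bar s_{1k}),\qquad
(s_{4k},t_{4k})=(-\bar t_{3k},\bar s_{3k}).\]
The $s_{ak}$ and $t_{ak}$ are independent variables generating~$P$. For the six
quadrics we may take
\[q_{ab}=\sum_{k=1}^{n+1}(s_{ak}t_{bk}-s_{bk}t_{ak})
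\qquad\mbox{for }1\leq a<b\leq4,\]
because $|z|^2=q_{12}$, $|v|^2=q_{34}$, and
$\langle z,v\rangle=-q_{23}+{\mathbf{j}}q_{13}$, whilst $q_{14}=-\bar q_{23}$ and
$q_{24}=\bar q_{13}$. Give $s_{ak}$ weight $-k^2-4ak$ and $t_{ak}$ weight
$-k^2+4ak$. For $a<b$, the monomial $s_{bk}t_{ak}$ has negative weight, whereas
$s_{ak}t_{bk}$ has weight
\[2(b-a)^2-2(k-b+a)^2.\]
The heaviest monomial of $q_{ab}$ is therefore $s_{ak}t_{bk}$ with $k=b-a$, which
occurs since $n+1\geq3$. Either of its two variables determines the pair $(a,b)$,
so no two of these monomials share a variable.
\end{proof}

\end{document}
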